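\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tO}{\widetilde O}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\dto}{\xrightarrow{\ d\ }}

\title{A central limit theorem for the path cover number\\ of a sparse random graph, at every average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(G)$ be the path cover number, or Hamilton completion number, of a graph $G$. For every $c>0$ we prove that $(\mu(G(n,c/n))-f(c)n)/\sqrt n$ converges to a nondegenerate normal law $\cN(0,\sigma^2(c))$, and we give $f$ and $\sigma^2$ in closed form. The function $f$ is analytic except at $c=e^\varphi/\varphi$, where $\varphi$ is the golden ratio, and the theorem includes this critical point. We also show that $n-\mu$ is within $n^{1/3+o(1)}$ of the $2$-matching number, and we prove a central limit theorem with explicit centring and variance for the $k$-matching number, for all $k\ge1$ and $c>0$.
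\end{abstract}

\section{Introduction}

For an $n$-vertex graph $G$, let $\mu(G)$ be the least number of edges whose addition makes $G$ Hamiltonian. If $G$ is not Hamiltonian, this is the least number of vertex-disjoint paths covering $V(G)$. In that case $\mu(G)=n-\ell(G)$, where $\ell(G)$ is the largest number of edges in a union of vertex-disjoint paths of $G$. Let $\nu_k(G)$ be the largest number of edges in a subgraph of maximum degree at most $k$. We write whp for ``with probability tending to $1$ as $n\to\infty$''.

\subsection*{Previous results}

Let $G\sim G(n,c/n)$ with $c$ fixed. Alon and Krivelevich \cite{AK} proved that whp $\mu(G)=(1\pm\varepsilon)\frac12ce^{-c}n$ if $c\ge c_0(\varepsilon)$. Alon and Anastos \cite{AA} strengthened this by showing that for $c\ge20$ the ratio $\mu(G)/n$ converges in probability to a limit
\begin{equation}\label{eq:AA}
f(c)=\tfrac12ce^{-c}+e^{-c}+\tfrac1{12}c^3(1+c)^3e^{-3c}+O(c^{15}e^{-4c}).
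\end{equation}
They did not obtain a closed form for $f$. Gamarnik and Sviridenko \cite{GS} had found the limit for $c<1$. In that range all components are small, and fluctuations can be studied through Pittel's tree census \cite{Pit}.

Gamarnik \cite{Gam} proved that $\nu_k(G)/n$ converges for all $k$ and $c$, and Salez \cite{Sal} computed the limit. Since whp $G$ has only $o(n)$ vertex-disjoint cycles, $\ell(G)=\nu_2(G)-o(n)$. So Salez's theorem already yields the limit of $\mu(G)/n$ for every $c$, and we do not claim this law of large numbers as new. These laws of large numbers determine $\mu(G)$ to within $o(n)$.

Central limit theorems are known for two related parameters. Glasgow, Kwan, Sah and Sawhney \cite{GKSS} proved one for $\nu_1$ for all $c$, extending work of Krea\v ci\'c \cite{Kre} for $c>e$. Anastos, Erde, Kang and Pfenninger \cite{AEKP} proved one for the circumference for $c\ge20$. Both papers centre at the expectation, and both point out that their estimates of the expectation are less accurate than the fluctuations.

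\subsection*{New results}

We determine the limit law of $\mu(G)$ on the scale $\sqrt n$, with explicit centring and variance, for every $c>0$.

\begin{theorem}\label{thm:main}
Fix $c>0$ and put $T(s)=c(1+s)e^{-s}$. Let $a$ be the least nonnegative solution of $T(T(a))=a$, and let $b=T(a)$. Define
\begin{align*}
f(c)&=\frac{(2+a)e^{-a}+(2+b)e^{-b}}2+\frac{ab}{2c}-1,\\
4\sigma^2(c)&=(4+a)e^{-a}+(12+5b-2a)e^{-b}-\big((2+a)e^{-a}+(2+b)e^{-b}\big)^2-\frac{a(a+b)}c .
\end{align*}
Then $\sigma^2(c)>0$, and for $G\sim G(n,c/n)$,
\[
\frac{\mu(G)-f(c)n}{\sqrt n}\dto\cN(0,\sigma^2(c)).
\]
Moreover $\E\mu(G)=f(c)n+o(\sqrt n)$ and $\Var\mu(G)=(\sigma^2(c)+o(1))n$. The same holds for $G(n,\lfloor cn/2\rfloor)$, with $\sigma^2(c)$ replaced by $\sigma^2(c)-a^2b^2/(2c^3)>0$.

The function $f$ is real analytic at $c>0$ if and only if $c\neq c_*:=e^\varphi/\varphi=3.1168\ldots$, where $\varphi=(1+\sqrt5)/2$.
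\end{theorem}

Expanding $f$ as $c\to\infty$ recovers \eqref{eq:AA}, and hence the theorem of \cite{AK}. Theorem~\ref{thm:main} rests on the next two results.

\begin{theorem}\label{thm:gap}
Fix $c>0$, and let $G$ be $G(n,c/n)$ or $G(n,\lfloor cn/2\rfloor)$. Then whp
\[
0\le\mu(G)-\big(n-\nu_2(G)\big)\le n^{1/3}\log^{12}n .
\]
\end{theorem}

For the last theorem, and for the rest of the paper, fix $k\ge1$ and $c>0$. Let $(N_s)_{s\ge0}$ be a Poisson process of rate one, and set
\begin{gather*}
q(s)=\PP(N_s\le k-1),\qquad g(s)=-q'(s)=\frac{s^{k-1}e^{-s}}{(k-1)!},\qquad h(s)=\E\min(k,N_s)=\int_0^sq,\\
T(s)=cq(s),\qquad R(s)=T(T(s))-s,\qquad w(s,s')=h(s)+h(s')-\frac{ss'}c .
\end{gather*}
Let $a$ be the least nonnegative zero of $R$, let $b=T(a)$, and put
\[
Z=\min(k,N_a)+\min(k,N_b),\qquad \sigma_k^2=\frac14\Big(\Var Z-\frac{a(a+b)}c\Big).
\]

\begin{theorem}\label{thm:k}
For $G\sim G(n,c/n)$,
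\[
\frac{\nu_k(G)-\frac12w(a,b)n}{\sqrt n}\dto\cN(0,\sigma_k^2),
\]
and the first two moments converge. The same holds for $G(n,\lfloor cn/2\rfloor)$, with variance $\sigma_k^2-a^2b^2/(2c^3)>0$.
\end{theorem}

For $k=1$, Theorem~\ref{thm:k} adds an explicit centring and a closed form for the variance to the theorem of \cite{GKSS}, including at the critical value $c=e$.

\subsection*{Method}

We analyse a version of the Karp--Sipser algorithm \cite{KS,AFP} with vertex capacities. Related greedy algorithms were studied by Frieze \cite{Fri} and Anastos \cite{Ana} in random graphs with a minimum degree condition. We run the algorithm in continuous time, using a two-sided version of Kim's cut-off line \cite{Kim}. We then apply a martingale central limit theorem, as Janson and Luczak \cite{JL} did for cores.

The main new ingredient is a two-parameter family of martingales $\Phi_t(s,s')$, exact up to a negligible explicit drift (Lemma~\ref{lem:mart}). It is modelled on the Bethe functional of the cavity method; compare \cite{Sal}. The derivatives of $\Phi$ locate the trajectory of the algorithm. The single value $\Phi_t(a,b)$ predicts the outcome to within $o(\sqrt n)$, even when the trajectory ends at a degenerate point (Section~\ref{sec:first}). A companion identity gives the variance (Section~\ref{sec:clt}). Finally, the log-concavity of $g$ shows that the algorithm is nearly optimal (Section~\ref{sec:second}).

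\section{Preliminaries}

Implicit constants may depend on $k$ and $c$. The notation $\tO(\cdot)$ also hides a fixed power of $\log n$, and $\op$ means little-$o$ in probability. We use two standard facts about square-integrable c\`adl\`ag martingales $X$ with $X_0=0$. Here $\langle X\rangle$ is the predictable quadratic variation.

\begin{itemize}
\item[(M1)] \emph{Freedman's inequality} \cite[Lemma 2.1]{vdG}. If the jumps of $X$ are bounded in absolute value by $B$, then for $\lambda,V>0$,
\[
\PP\big(\exists t:\ |X_t|\ge\lambda,\ \langle X\rangle_t\le V\big)\le2\exp\Big(-\frac{\lambda^2}{2(V+B\lambda)}\Big).
\]
\item[(M2)] \emph{Martingale central limit theorem} \cite[Section VIII.3]{JS}. Suppose that martingales $X^{(n)}$ on $[0,c]$ have uniformly bounded jumps and that $\langle X^{(n)}\rangle_c/n$ tends in probability to a constant $V\ge0$. Then $X^{(n)}_c/\sqrt n\dto\cN(0,V)$.
\end{itemize}

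\begin{lemma}\label{lem:logc}
For each $x_0>0$ there is $\kappa>0$ such that, whenever $x_0\le x<y\le c$ and $z=y-x$,
\[
\int_x^yg\ge z\sqrt{g(x)g(y)}+\kappa z^3 .
\]
\end{lemma}

\begin{proof}
The function $g$ is bounded away from zero on $[x_0,c]$. For $k=1$ the integral equals $2\sinh(z/2)\sqrt{g(x)g(y)}$, and $2\sinh(z/2)\ge z+z^3/24$. For $k\ge2$ and $s\in[x,y]$, put $\bar s=x+y-s$. Then $s\bar s=xy+(s-x)(y-s)$, so
\[
\frac{g(s)+g(\bar s)}2\ge\sqrt{g(x)g(y)}\Big(\frac{s\bar s}{xy}\Big)^{(k-1)/2}\ge\sqrt{g(x)g(y)}\Big(1+\frac{(s-x)(y-s)}{3c^2}\Big).
\]
Integrate over $s\in[x,y]$.
\end{proof}

Let $\xi$ be the unique fixed point of the decreasing function $T$ on $[0,\infty)$. Since $R(0)=T(c)>0$ and $R(\xi)=0$, we have $0<a\le\xi\le b<c$, and $R>0$ on $[0,a)$. Differentiation gives
\begin{equation}\label{eq:w}
\nabla w(s,s')=\Big(q(s)-\frac{s'}c,\ q(s')-\frac sc\Big),\qquad\nabla w(a,b)=0,\qquad\frac{d}{ds}w(s,T(s))=-g(s)R(s).
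\end{equation}

\begin{lemma}\label{lem:fix}
\emph{(i)} If $a<\xi$, then $R'(a)<0$ and $R<0$ on $(a,\xi)$.

\emph{(ii)} Let $k=2$. Then $a<\xi$ if and only if $c>c_*$. The function $c\mapsto w(a,b)$ is analytic precisely at the points $c\ne c_*$.
\end{lemma}

\begin{proof}
(i) Let $x\in(0,\xi)$ be a zero of $R$ and put $y=T(x)>x$. By Lemma~\ref{lem:logc},
\[
y-x=T(x)-T(y)=c\int_x^yg>c(y-x)\sqrt{g(x)g(y)}.
\]
Hence $R'(x)=c^2g(x)g(y)-1<0$. As this holds at every zero in $(0,\xi)$, there is at most one such zero, and (i) follows.

(ii) Here $c=\xi e^\xi/(1+\xi)$, so $\xi$ is an increasing analytic function of $c$. Also $R'(\xi)=(\xi^2/(1+\xi))^2-1$ has the sign of $\xi-\varphi$, which is the sign of $c-c_*$. If $c>c_*$, then $R<0$ just to the left of $\xi$, so $a<\xi$. If $c<c_*$, then $R>0$ just to the left of $\xi$, so $a=\xi$ by (i). By (i), $a<\xi$ holds exactly when $R$ takes a negative value on $(0,\xi)$. This is an open condition on $c$, so it fails at $c_*$.

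For $c\le c_*$, the value $w(a,b)$ equals $w(\xi,\xi)$, which is analytic in $c$ on all of $(0,\infty)$. For $c>c_*$, the value $w(a,b)$ is analytic by (i) and the implicit function theorem, but $w(\xi,\xi)-w(a,b)=-\int_a^\xi gR>0$. Hence $w(a,b)$ is not analytic at $c_*$.
\end{proof}

\section{The exploration process}

\subsection{The model}

Let $m\sim\Bin(\binom n2,c/n)$ or $m=\lfloor cn/2\rfloor$, according to the model. Assign each of $2m$ labelled half-edges to an independent uniform vertex, and pair the half-edges uniformly at random. The resulting multigraph $G^*$ has the law of $m$ independent edges with independent uniform endpoints. Loops contribute $2$ to degrees. Loops and pairs of parallel edges count as cycles.

Extend these $m$ edges to an infinite independent sequence, and keep the first $m$ distinct non-loop edges. This produces $G$. The expected number of loops and repetitions in $G^*$ is $O(1)$, and adding or deleting an edge changes $\nu_k$ and $\ell$ by at most $1$. Hence whp
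\begin{equation}\label{eq:couple}
|\nu_k(G)-\nu_k(G^*)|+|\ell(G)-\ell(G^*)|\le\log n .
\end{equation}

Give each half-edge an independent uniform \emph{mark} in $(0,c)$. For $0\le x\le y\le c$, let $n_{j,d}(x,y)$ be the number of vertices with exactly $j$ marks in $[0,x]$ and exactly $d$ marks in $(x,y)$. Put
\[
p_{j,d}(x,y)=e^{-y}\frac{x^j(y-x)^d}{j!\,d!},\qquad\Delta=\lfloor\log n\rfloor .
\]

\begin{lemma}\label{lem:marks}
Whp $|2m-cn|\le\sqrt n\log n$, all degrees are at most $\Delta$, and
\begin{equation}\label{eq:marks}
|n_{j,d}(x,y)-np_{j,d}(x,y)|\le2\Big(\sqrt{np_{j,d}(x,y)}+1\Big)\log^3n
\end{equation}
for all $0\le x\le y\le c$, $0\le j<k$ and $0\le d\le\Delta$.
\end{lemma}

\begin{proof}
The first two assertions are binomial tail bounds. Fix $m$ satisfying the first. The marks at the $n$ vertices are independent rate-one Poisson processes on $(0,c)$, conditioned to have $2m$ points in total. The conditioning event has probability $\exp(-O(\log^2n))$.

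Without the conditioning, $n_{j,d}(x,y)\sim\Bin(n,p_{j,d}(x,y))$. By Bernstein's inequality, it deviates from its mean by more than half the right side of \eqref{eq:marks} with probability $\exp(-\Omega(\log^3n))$. So we may take a union bound over $j$, $d$ and $x,y\in cn^{-3}\mathbb Z$, also after conditioning. Whp no cell of this grid contains two marks. Rounding $x$ and $y$ down to the grid then changes $n_{j,d}$ by at most $2$, and changes $np_{j,d}$ by $O(n^{-2})$.
\end{proof}

The \emph{initial data} consist of $m$ and the assignment of half-edges to vertices. Call them \emph{regular} if the first two assertions of Lemma~\ref{lem:marks} hold and \eqref{eq:marks} holds for the degree counts $n_{0,d}(0,c)$. The initial data are regular whp.

\subsection{The process}

We reveal the pairing while building a subgraph of \emph{accepted} edges. Each vertex $v$ has a residual capacity $r_v$, initially $k$. An unpaired half-edge is either \emph{open} or \emph{rejected}, and initially all are open. Let $d_v$ be the number of open half-edges at $v$. Call $v$ \emph{tight} if $d_v\le r_v$, and \emph{free} otherwise. Open half-edges at tight vertices are called \emph{forced}. We write
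\begin{itemize}
\item $A$ for the number of accepted edges;
\item $L$ for the number of forced half-edges;
\item $H$ for the number of open half-edges at free vertices;
\item $Q$ for the number of unpaired rejected half-edges;
\item $M=L+H+Q$ for the number of unpaired half-edges.
\end{itemize}

We also maintain an interval $(x,y)$, initially $(0,c)$. While $M>0$, perform the applicable step below. Endpoints move at unit speed, and the \emph{initiator} is always the eligible half-edge of smallest label.

\begin{description}
\item[Discarding step ($Q>0$).] Take an unpaired rejected half-edge as initiator. Decrease $y$ until it hits the mark of another unpaired half-edge, the \emph{partner}. Pair the two and discard the resulting edge.
\item[Accepting step ($Q=0$, $L>0$).] Take a forced half-edge as initiator. Increase $x$ until it hits the mark of another unpaired half-edge, the partner. Pair the two, accept the edge, and reduce the capacity at each of its ends by $1$. If a capacity reaches $0$, reject all open half-edges at that vertex.
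\item[Rejecting step ($Q=L=0$).] Decrease $y$ until it hits the mark of an unpaired half-edge, and reject that half-edge. It is the initiator of the next step.
\end{description}

The counts change only at the end of a step. Note that $r_v=0$ implies $d_v=0$, and that tight vertices remain tight. For regular initial data we always have $Q\le\Delta$. At time $t$ the interval has length $z_t=y_t-x_t=c-t$. We often omit the subscript $t$.

Let $\cF_t$ be generated by the initial data and the history of the process up to time $t$. Call the unpaired half-edges other than the current initiator \emph{hidden}. The history tells us only that their marks have not been hit. So, given $\cF_t$, these marks are independent and uniform in $(x_t,y_t)$, and
\begin{equation}\label{eq:rate}
\text{each hidden half-edge is hit at rate }1/z_t .
\end{equation}
In particular, each partner is uniform among the other $M-1$ unpaired half-edges. The process therefore generates $G^*$, and it ends before time $c$.

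Let $\tau$ be the first time at which $Q=L=0$. No rejecting step occurs before $\tau$. Define
\[
Y=2A+\sum_v\min(r_v,d_v).
\]
Accepting and rejecting steps leave $Y$ unchanged. A discarding step reduces $Y$ by $1$ if the partner is forced, and otherwise leaves it unchanged. Let $\Lambda$ be the number of discarding steps after $\tau$ with a forced partner, and let $A_{\rm end}$ be the final value of $A$.

\begin{lemma}\label{lem:sandwich}
$2A_{\rm end}\le2\nu_k(G^*)\le Y_\tau=2A_{\rm end}+\Lambda$.
\end{lemma}

\begin{proof}
Only the second inequality needs proof. Let $\nu^{\rm res}$ be the largest size of a set of unrevealed edges of $G^*$ with degree at most $r_v$ at every $v$. We claim that $A+\nu^{\rm res}$ is constant up to time $\tau$.

An edge discarded before $\tau$ has an end of capacity zero, so removing it does not affect $\nu^{\rm res}$. Suppose an edge $vv'$ is accepted, with $v$ tight. If an optimal set omits this edge, adding it respects the capacity of $v$, since $d_v\le r_v$. If the capacity of $v'$ is then exceeded, delete another edge at $v'$. Thus some optimal set contains $vv'$, which proves the claim. Finally, $2\nu^{\rm res}\le\sum_v\min(r_v,d_v)$ at time $\tau$.
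\end{proof}

\section{The process up to time $\tau$}\label{sec:first}

In this section we condition on regular initial data. All estimates are uniform over such data. Put
\[
\tau'=\min(\tau,\ c-n^{-1/3}).
\]
Before $\tau$, let $\varepsilon=1$ during accepting steps and $\varepsilon=0$ during discarding steps. Let $i_0$ denote the current initiator. Sums over $i$ run over all $M$ unpaired half-edges, including $i_0$, unless stated otherwise.

\subsection{A family of martingales}

Define the polynomials
\[
\psi_\alpha(r,d)=\E\min(r,\Bin(d,\alpha)),\qquad
u_i(\alpha)=\begin{cases}\PP(\Bin(d_v-1,\alpha)\le r_v-1)&\text{if $i$ is open at $v$,}\\0&\text{if $i$ is rejected.}\end{cases}
\]
If $i$ is open at a vertex with parameters $(r,d)$, conditioning on one of the $d$ trials gives
\begin{equation}\label{eq:psi}
\partial_\alpha\psi_\alpha(r,d)=d\,u_i(\alpha),\qquad
\varepsilon+\psi_\alpha(r-\varepsilon,d-1)-\psi_\alpha(r,d)=(\varepsilon-\alpha)u_i(\alpha).
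\end{equation}
At a tight vertex, $\psi_\alpha(r,d)=d\alpha$ and $u_i=1$. In particular $u_{i_0}=\varepsilon$.

For fixed real $s,s'$, put $\alpha=(s-x_t)/z_t$ and $\beta=(s'-x_t)/z_t$, and define
\[
\Phi_t(s,s')=2A+\sum_v\big(\psi_\alpha(r_v,d_v)+\psi_\beta(r_v,d_v)\big)-M\alpha\beta .
\]
This is a polynomial in $(s,s')$, with gradient
\begin{equation}\label{eq:grad}
\nabla\Phi_t(s,s')=\frac1z\Big(\sum_i(u_i(\alpha)-\beta),\ \sum_i(u_i(\beta)-\alpha)\Big).
\end{equation}
Now $u_i(0)$ is the indicator that $i$ is open, and $u_i(1)$ is the indicator that $i$ is forced. Therefore
\begin{equation}\label{eq:corner}
\Phi_t(x_t,y_t)=Y_t,\qquad\nabla\Phi_t(x_t,y_t)=\Big(-\frac{Q_t}{z_t},\ \frac{L_t}{z_t}\Big).
\end{equation}

\begin{lemma}\label{lem:mart}
For all $s,s'$, the process
\[
\Phi_t(s,s')+\int_0^t\frac{2(\varepsilon-\alpha)(\varepsilon-\beta)}{z}\,dt',
\]
stopped at $\tau'$, is a martingale. When $i$ is hit, it jumps by
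\[
J_i=(\varepsilon-\alpha)(u_i(\alpha)-\beta)+(\varepsilon-\beta)(u_i(\beta)-\alpha).
\]
\end{lemma}

\begin{proof}
Suppose $i$ is hit. By \eqref{eq:psi}, the change in $2A$ and the change at the vertex of $i$ add up to $(\varepsilon-\alpha)u_i(\alpha)+(\varepsilon-\beta)u_i(\beta)$. This also holds if $i$ is rejected, since then $\varepsilon=0$ and both quantities vanish. Removing the initiator contributes $-\varepsilon(\alpha+\beta)$, and the change in $M$ contributes $2\alpha\beta$. The total is $J_i$.

The calculation covers an accepted loop, because its vertex is tight and $\psi_\alpha=d\alpha$ is linear in $d$ there. Rejecting half-edges at a vertex of capacity zero does not change $\Phi$.

Between jumps, $\dot x=\varepsilon$ and $\dot z=-1$. Hence
\begin{equation}\label{eq:flow}
\dot\alpha=(\alpha-\varepsilon)/z,\qquad\dot\beta=(\beta-\varepsilon)/z,
\end{equation}
and \eqref{eq:grad} gives $\dot\Phi=-z^{-1}\sum_iJ_i$. By \eqref{eq:rate}, the jumps contribute a drift of $z^{-1}\sum_{i\ne i_0}J_i$. The total drift is thus $-J_{i_0}/z=-2(\varepsilon-\alpha)(\varepsilon-\beta)/z$. For fixed $n$, $s$, $s'$, all these quantities are bounded up to $\tau'$, so the compensated process is a martingale.
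\end{proof}

\begin{lemma}\label{lem:track}
Whp, uniformly for $t\le\tau'$ and $s,s'\in[x_t,y_t]$,
\[
M_t\le2nz_t^2\log n\qquad\text{and}\qquad\nabla\Phi_t(s,s')=n\nabla w(s,s')+\tO(\sqrt n).
\]
\end{lemma}

\begin{proof}
Before $\tau$, the count $M$ drops by $2$ at rate $(M-1)/z$. So $(M-1)/z^2+n^{2/3}$, stopped at $\tau'$, is a nonnegative martingale with initial value $O(n)$. By Doob's inequality it whp stays below $n\log n$. This gives the first bound.

By symmetry it suffices to treat $\partial_s\Phi$. Regularity of the initial data gives, uniformly for $s,s'\in[0,c]$,
\[
\partial_s\Phi_0(s,s')=\frac1c\sum_vd_v\,\PP\big(\Bin(d_v-1,s/c)\le k-1\big)-\frac{2ms'}{c^2}=n\Big(q(s)-\frac{s'}c\Big)+\tO(\sqrt n).
\]
The martingale in Lemma~\ref{lem:mart} is a polynomial in $s$ of degree at most $\Delta$, so its $s$-derivative is also a martingale. Fix $s,s'\in[0,c]$. Stop this martingale at $\tau'$, or when $s$ or $s'$ leaves $[x,y]$, or when the first bound fails, whichever happens first.

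Since $|u_i'|\le\Delta$ on $[0,1]$, its jumps are $\partial_sJ_i=O(\Delta/z)=\tO(n^{1/3})$. Its predictable quadratic variation is at most
\[
\int\frac Mz\,O\Big(\frac{\Delta^2}{z^2}\Big)dt=O(n\log^3n)\int_{n^{-1/3}}^c\frac{dz}z=O(n\log^4n).
\]
By (M1), it stays within $\sqrt n\log^3n$ of its initial value with probability $1-\exp(-\Omega(\log^2n))$. The $s$-derivative of the integral in Lemma~\ref{lem:mart} is $O(\int z^{-2}dt)=O(n^{1/3})$.

Take a union bound over $s,s'\in(c/n)\mathbb Z\cap[0,c]$. Every point of $[x_t,y_t]$ is within $c/n$ of a grid point in that interval. On $[x_t,y_t]^2$, the second derivatives of $\Phi_t$ are $O(M\Delta/z^2)=\tO(n)$, and those of $nw$ are $O(n)$. So the estimate extends to all $s,s'\in[x_t,y_t]$.
\end{proof}

Combine Lemma~\ref{lem:track} with \eqref{eq:corner} and the bound $Q/z\le\Delta n^{1/3}$. We find that whp, for all $t\le\tau'$,
\begin{equation}\label{eq:traj}
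y_t=T(x_t)+\tO(n^{-1/2}),\qquad R(x_t)=\frac{cL_t}{nz_t}+\tO(n^{-1/2}).
\end{equation}

\subsection{Reduction to a single martingale}

\begin{lemma}\label{lem:end}
Write $(x^*,y^*)=(x_{\tau'},y_{\tau'})$. There is a constant $\eta>0$ such that whp
\[
|x^*-a|+|y^*-b|=O(n^{-\eta}),\qquad w(x^*,y^*)=w(a,b)+o(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Assume \eqref{eq:traj}. At time $\tau'$, either $L=0$ or $z=n^{-1/3}$. The function $T(s)-s$ has derivative at most $-1$ and vanishes at $\xi$. So the two cases give, respectively,
\[
\text{(a)}\quad R(x^*)=\tO(n^{-1/2}),\qquad\qquad\text{(b)}\quad x^*=\xi+O(n^{-1/3}).
\]
In both cases $x^*\ge a-o(1)$, since $R>0$ on $[0,a)$ and $\xi\ge a$.

We also have $x^*\le a+o(1)$. If $a=\xi$, this follows from $T(x^*)-x^*\ge-o(1)$. If $a<\xi$, it follows from Lemma~\ref{lem:fix}(i), because $x_t$ is continuous and $R(x_t)\ge-o(1)$ for all $t\le\tau'$. Thus $x^*=a+o(1)$, and for large $n$ case (b) can occur only if $a=\xi$.

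The function $R$ is analytic and not identically zero. Let $j\ge1$ be the order of its zero at $a$. In case (a), $|x^*-a|=\tO(n^{-1/(2j)})$. In case (b), $|x^*-a|=O(n^{-1/3})$. Together with \eqref{eq:traj}, this proves the first assertion. In both cases \eqref{eq:w} gives
\[
w(x^*,T(x^*))-w(a,b)=-\int_a^{x^*}gR=O(|x^*-a|^{j+1})=o(n^{-1/2}).
\]
Finally, $\nabla w(a,b)=0$, so replacing $T(x^*)$ by $y^*$ changes $w$ by $O(n^{-\eta})\cdot\tO(n^{-1/2})$.
\end{proof}

Set
\[
\delta=\exp(-\sqrt{\log n}),\qquad t_0=c-(b-a)-\delta .
\]
For large $n$, $\delta$ is smaller than any fixed negative power of $\log n$ and larger than any fixed negative power of $n$. By Lemma~\ref{lem:end}, whp $t_0<\tau'\le t_0+2\delta$. Then \eqref{eq:traj} gives $T(x_{t_0})-x_{t_0}=T(a)-a+(1+o(1))\delta$. Since $T'(a)<0$, it follows that whp
\begin{equation}\label{eq:t0}
a-x_{t_0}\ \text{ and }\ y_{t_0}-b\ \text{ are positive and of order }\delta .
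\end{equation}
Let $\rho$ be the minimum of $t_0$, $\tau'$ and the first time at which $x=a$ or $y=b$. Then $\rho$ is a stopping time, $[a,b]\subseteq[x_t,y_t]$ for $t\le\rho$, and whp $\rho=t_0$.

\begin{proposition}\label{prop:Y}
$Y_\tau=\Phi_\rho(a,b)+\op(\sqrt n)$.
\end{proposition}

\begin{proof}
Integrate the gradient estimate of Lemma~\ref{lem:track}, at time $t_0$, along the segment from $(a,b)$ to $(x_{t_0},y_{t_0})$. By \eqref{eq:corner} and \eqref{eq:t0}, whp
\begin{equation}\label{eq:Y1}
Y_{t_0}-\Phi_{t_0}(a,b)=n\big(w(x_{t_0},y_{t_0})-w(a,b)\big)+\tO(\delta\sqrt n).
\end{equation}

Before $\tau$, the quantity $Y$ drops by $1$ at rate $(1-\varepsilon)L/z$, and $\dot y=-(1-\varepsilon)$. So $Y_t-\int_0^t(L/z)\,dy$, stopped at $\tau'$, is a martingale with jumps of size $1$. Its predictable quadratic variation over $[t_0,\tau']$ is at most $\int_{t_0}^{\tau'}(M/z)\,dt$, which is whp $O(\delta n\log n)=o(n)$. By (M1), its increment over this interval is $\op(\sqrt n)$.

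By Lemma~\ref{lem:track} and \eqref{eq:corner}, whp $n\nabla w(x_t,y_t)=(0,L_t/z_t)+\tO(\sqrt n)$ for $t\le\tau'$. The path $(x_t,y_t)$, $t_0\le t\le\tau'$, has length at most $2\delta$. Integrating along it gives
\begin{equation}\label{eq:Y2}
Y_{\tau'}-Y_{t_0}=n\big(w(x^*,y^*)-w(x_{t_0},y_{t_0})\big)+\op(\sqrt n).
\end{equation}
Adding \eqref{eq:Y1} and \eqref{eq:Y2} and using Lemma~\ref{lem:end}, we get $Y_{\tau'}=\Phi_\rho(a,b)+\op(\sqrt n)$. If $\tau'<\tau$, then $z_{\tau'}=n^{-1/3}$, and $0\le Y_{\tau'}-Y_\tau\le M_{\tau'}=\tO(n^{1/3})$ on the event of Lemma~\ref{lem:track}.
\end{proof}

\section{The limit law of $Y_\tau$}\label{sec:clt}

From now on $(s,s')=(a,b)$, so that $0\le\alpha\le\beta\le1$ up to time $\rho$. Put $\theta=2ab/c^2$. Let $X$ be the martingale of Lemma~\ref{lem:mart}, stopped at $\rho$, minus its initial value. Its jumps are at most $2$ in absolute value, and
\begin{equation}\label{eq:X}
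\Phi_\rho(a,b)=\Phi_0(a,b)+X_\rho+O(\log n),\qquad\langle X\rangle_\rho=\int_0^\rho\frac1z\sum_{i\neq i_0}J_i^2\,dt .
\end{equation}

\begin{lemma}\label{lem:qv}
Conditionally on any sequence of regular initial data, $\langle X\rangle_\rho/n$ tends in probability to
\[
V_1:=\E\Var(Z\mid N_c)-\frac{a(a+b)}c+\frac{c\theta^2}2 .
\]
In particular $V_1\ge0$.
\end{lemma}

\begin{proof}
We construct a process whose drift cancels the growth of $\langle X\rangle$. Let $U_1,U_2,\dots$ be independent and uniform in $[0,1]$, and put
\[
W(r,d)=\min\big(r,\#\{j\le d:U_j\le\alpha\}\big)+\min\big(r,\#\{j\le d:U_j\le\beta\}\big).
\]
Let $\gamma(r,d)=\Var W(r,d)$. This is a polynomial in $(\alpha,\beta)$, and it lies in $[0,4k^2]$. If $d\le r$, then $\gamma(r,d)=d\chi$, where $\chi=3\alpha+\beta-(\alpha+\beta)^2$. Define
\[
\pi=\alpha(\alpha+\beta)-2\alpha^2\beta^2,\qquad\Psi_t=\sum_v\gamma(r_v,d_v)-M\pi .
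\]
By \eqref{eq:flow}, the time derivative between jumps is $z^{-1}\cD$, where $\cD=(\alpha-\varepsilon)\partial_\alpha+(\beta-\varepsilon)\partial_\beta$. Write $J_i=I_i-\bar I$, where
\[
I_i=(\varepsilon-\alpha)u_i(\alpha)+(\varepsilon-\beta)u_i(\beta),\qquad\bar I=\varepsilon(\alpha+\beta)-2\alpha\beta .
\]

\emph{Two identities.} Let $i$ be open at a vertex with parameters $(r,d)$. Put $W=W(r,d)$ and $W'=2\varepsilon+W(r-\varepsilon,d-1)$. Thus $W'$ is obtained from $W$ by placing one sample in $[0,\alpha]$ if $\varepsilon=1$, and in $(\beta,1]$ if $\varepsilon=0$. Applied to the probability vector $(\alpha,\beta-\alpha,1-\beta)$, the operator $\cD$ gives that vector minus $(\varepsilon,0,1-\varepsilon)$. The product rule therefore yields
\[
\cD\,\E W^j=d\big(\E W^j-\E (W')^j\big)\qquad(j=1,2).
\]
By \eqref{eq:psi}, $\E W'-\E W=I_i$. Hence
\begin{equation}\label{eq:id1}
\cD\gamma(r,d)+d\big(\gamma(r-\varepsilon,d-1)-\gamma(r,d)\big)=-d\,I_i^2 .
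\end{equation}
Also, direct differentiation gives, for $\varepsilon\in\{0,1\}$,
\begin{equation}\label{eq:id2}
\cD\pi-2\pi=-4\alpha^2\beta^2-\varepsilon\big(3\alpha+\beta-4\alpha\beta(\alpha+\beta)\big)=-\bar I^2-\varepsilon\chi .
\end{equation}

\emph{The drift of $\Psi$.} At each jump, removing the initiator changes $\sum_v\gamma(r_v,d_v)$ by $-\varepsilon\chi$. As in Lemma~\ref{lem:mart}, loops and rejections need no correction. Including $i_0$ among the possible partners changes the drift by $O(1/z)$. So by \eqref{eq:rate}, \eqref{eq:id1} and \eqref{eq:id2}, the drift of $\Psi$ is
\[
\frac1z\Big(-\sum_iI_i^2-M\varepsilon\chi+M(\bar I^2+\varepsilon\chi)+O(1)\Big)
=-\frac1z\sum_{i\ne i_0}J_i^2-\frac{2\bar I}z\sum_iJ_i+O\Big(\frac1z\Big).
\]
By \eqref{eq:grad}, $z^{-1}\sum_iJ_i=(\varepsilon-\alpha,\varepsilon-\beta)\cdot\nabla\Phi_t(a,b)$. Whp this is $\tO(\sqrt n)$ for all $t\le\rho$, by Lemma~\ref{lem:track} and $\nabla w(a,b)=0$. The process $\Psi$ has at most $m$ jumps, each of size $O(1)$, so its martingale part has variance $O(n)$. Therefore
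\[
\langle X\rangle_\rho=\Psi_0-\Psi_\rho+\op(n).
\]

\emph{Boundary values.} At time $0$ we have $(\alpha,\beta)=(a/c,b/c)$, so $\gamma(k,d)=\Var(Z\mid N_c=d)$ and $c\pi=a(a+b)/c-c\theta^2/2$. Regularity gives $\Psi_0/n\to V_1$.

Whp $\rho=t_0$. If $a=b$, then $z_{t_0}=\delta$, and whp $\Psi_{t_0}=O(M_{t_0})=O(n\delta^2\log n)=o(n)$. If $a<b$, then whp $\alpha$ and $1-\beta$ are $O(\delta)$ at time $t_0$, by \eqref{eq:t0}. Now $W(r,d)=\min(r,d)$ unless some sample falls outside $(\alpha,\beta]$. Hence $\gamma(r,d)=O(\delta d)$. Also $\pi=O(\delta)$, so again $\Psi_{t_0}=o(n)$.
\end{proof}

Let $\zeta(d)=\E(Z\mid N_c=d)=\psi_{a/c}(k,d)+\psi_{b/c}(k,d)$. By \eqref{eq:psi},
\[
\E\big(\zeta(N_c+1)-\zeta(N_c)\big)=\frac acq(a)+\frac bcq(b)=\theta .
\]
The Poisson identity $\E[N_c\zeta(N_c)]=c\,\E\zeta(N_c+1)$ then gives $\operatorname{Cov}(\zeta(N_c),N_c)=c\theta$. So
\[
V_0:=\Var\big(\zeta(N_c)-\theta N_c\big)=\Var\zeta(N_c)-c\theta^2 .
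\]
Since $\zeta$ is bounded and $\theta>0$, we have $V_0>0$.

\begin{lemma}\label{lem:init}
Without conditioning on the initial data, $(\Phi_0(a,b)-nw(a,b))/\sqrt n$ converges in distribution to $\cN(0,V_0)$ if $m=\lfloor cn/2\rfloor$, and to $\cN(0,V_0+c\theta^2/2)$ if $m$ is binomial.
\end{lemma}

\begin{proof}
Assign an infinite sequence of half-edges to independent uniform vertices, independently of $m$. Let $d_v^{(j)}$ be the degree of $v$ after $j$ assignments, and let $\Sigma_j=\sum_v\zeta(d_v^{(j)})$. Then $\Phi_0(a,b)=\Sigma_{2m}-\theta m$.

Let $P$ be an independent Poisson variable of mean $cn$, so that the $d_v^{(P)}$ are independent copies of $N_c$. Whp both $P$ and $2m$ lie in the window $|j-cn|\le\sqrt n\log n$. The increment $\Sigma_{j+1}-\Sigma_j$ is bounded, and its conditional mean given the first $j$ assignments is
\[
\theta_j=\frac1n\sum_v\big(\zeta(d_v^{(j)}+1)-\zeta(d_v^{(j)})\big).
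\]
We have $\theta_{j+1}-\theta_j=O(1/n)$, and whp $\theta_P=\theta+\tO(n^{-1/2})$ by Chebyshev's inequality. So whp $\theta_j=\theta+\tO(n^{-1/2})$ throughout the window. By Doob's inequality, $\Sigma_j-\theta j$ whp varies by $\tO(n^{1/4})$ over the window. Thus
\[
\Phi_0(a,b)=(\Sigma_P-\theta P)+\theta m+\op(\sqrt n).
\]
The first term is a sum of $n$ independent copies of $\zeta(N_c)-\theta N_c$, and it is independent of $m$. The first two terms have total mean $n(h(a)+h(b)-c\theta/2)+O(1)=nw(a,b)+O(1)$. In the binomial model, $(m-cn/2)/\sqrt n\dto\cN(0,c/2)$. The classical central limit theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop:clt}
$(Y_\tau-nw(a,b))/\sqrt n$ converges in distribution to a centred normal law. The variance is $4\sigma_k^2$ if $m$ is binomial, and $4\sigma_k^2-2a^2b^2/c^3>0$ if $m=\lfloor cn/2\rfloor$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:qv} and (M2), $X_\rho/\sqrt n\dto\cN(0,V_1)$ conditionally on any sequence of regular initial data. Hence its conditional characteristic function given $\cF_0$ converges in probability to that of $\cN(0,V_1)$. Since $\Phi_0(a,b)$ is $\cF_0$-measurable, this convergence holds jointly with that in Lemma~\ref{lem:init}, and the two limits are independent.

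Now apply Proposition~\ref{prop:Y} and \eqref{eq:X}. By the law of total variance,
\[
0<V_0+V_1=\Var Z-\frac{a(a+b)}c-\frac{c\theta^2}2=4\sigma_k^2-\frac{2a^2b^2}{c^3}.
\]
In the binomial model we add $c\theta^2/2=2a^2b^2/c^3$.
\end{proof}

\section{The process after time $\tau$}\label{sec:second}

\begin{proposition}\label{prop:loss}
$\Lambda=\op(n^{1/3}\log^{12}n)$.
\end{proposition}

\begin{proof}
We may assume that the initial data are regular. Put $K=n^{1/3}\log^{10}n$. We show that whp $L\le3K$ at all times after $\tau$, and deduce the bound on $\Lambda$ from this.

\medskip\noindent\emph{Step 1: the free vertices are determined by the marks.}
Suppose $v$ has $j$ marks in $[0,x_t]$ and $d$ marks in $(x_t,y_t)$. We claim that $v$ is free at time $t$ if and only if $j\le k-1$ and $j+d\ge k+1$, and that in this case $(r_v,d_v)=(k-j,d)$.

Indeed, while $v$ is free, none of its open half-edges is an initiator. So its parameters change only when one of its marks is hit. A hit by $x$ reduces both $r_v$ and $d_v$ by $1$, and a hit by $y$ reduces only $d_v$. Thus $v$ stops being free exactly when one of the two inequalities first fails. After that, $v$ remains tight and the failed inequality remains false. This proves the claim.

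Define
\[
S_1=\sum_{v\text{ free},\ r_v=1}d_v(d_v-1),\qquad S_2=\sum_{v\text{ free},\ d_v=r_v+1}d_v(d_v-1).
\]
The Poisson sums corresponding to $S_1$, $S_2$ and $H$ are
\begin{gather*}
\sum_{d\ge2}d(d-1)p_{k-1,d}=z^2g(x),\qquad\sum_{j<k,\ j+d=k+1}d(d-1)p_{j,d}=z^2g(y),\\
\sum_{j<k,\ j+d\ge k+1}d\,p_{j,d}=z\,\PP(N_x\le k-1,\ N_y\ge k)=z\int_x^yg .
\end{gather*}
Only terms with $d\ge2$ occur, and for these $p_{j,d}\le z^2$. The terms with $d>\Delta$ contribute $o(1/n)$.

Put $E=(z\sqrt n+1)\log^7n$. Call a state of the process \emph{good} if $x\ge a/2$ and
\[
|S_1-nz^2g(x)|\le E,\qquad|S_2-nz^2g(y)|\le E,\qquad\Big|H-nz\int_x^yg\Big|\le E .
\]
Whether the state at time $t$ is good is determined by $\cF_t$. By Lemmas~\ref{lem:marks} and~\ref{lem:end}, whp every state from time $\tau$ on is good.

\medskip\noindent\emph{Step 2: negative drift.}
Divide the process after $\tau$ into \emph{rounds}. A round consists of one accepting or rejecting step, followed by discarding steps until $Q=0$. There are at most $m$ rounds, and each has at most $\Delta$ steps. During a round, $L$ stays within $B=(k+2)\Delta$ of its starting value.

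Consider a round that starts in a good state with $L\ge K$. All quantities below refer to that state. Throughout the round there are at least $M'=M-2\Delta-1$ hidden half-edges.

The accepting step reduces $L$ by at least $1$. It creates no forced half-edge, since a free vertex that is hit either stays free or loses all its open half-edges. It rejects $d_v-1$ half-edges if the partner is at a free vertex $v$ with $r_v=1$, and none otherwise. So the expected number of discarding steps in the round is at most $S_1/M'$.

A discarding step increases $L$ only if the partner is at a free vertex with $d_v=r_v+1$, and the increase is then $d_v-1$. Each step increases $S_2$ by at most $k(k+1)$. So, given the past, each discarding step increases $L$ by at most $S_2'/M'$ in expectation, where $S_2'=S_2+k(k+1)\Delta$. The expected change of $L$ in the round is therefore at most
\begin{equation}\label{eq:drift}
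-1+\frac{S_1S_2'}{(M')^2}.
\end{equation}

On $[a/2,c]$, the function $g$ is bounded above and away from zero. By goodness and Lemma~\ref{lem:logc} with $x_0=a/2$,
\[
\sqrt{S_1S_2'}\le nz^2\sqrt{g(x)g(y)}+O(E)\le H-\kappa nz^4+O(E).
\]
Apply Young's inequality, with exponents $4$ and $4/3$, to the product $(zn^{1/4})(n^{1/4}\log^7n)$. It shows that the last $O(E)$ term is at most $\frac\kappa2nz^4+O(n^{1/3}\log^{28/3}n)=\frac\kappa2nz^4+o(K)$. Since $M=H+L$ and $L\ge K$, we get
\[
\sqrt{S_1S_2'}\le M'-\tfrac12(\kappa nz^4+L).
\]
In particular $S_1S_2'/(M')^2\le\sqrt{S_1S_2'}/M'$, so \eqref{eq:drift} is at most $-(\kappa nz^4+L)/(2M)$.

Goodness gives $M=O(nz^2+L)$, because $E\le nz^2+O(\log^{14}n)$. Also $nz^4+L\ge2nz^2\sqrt{L/n}$, and $L=\Omega(L\sqrt{L/n})$ because $L=O(n)$. Hence
\[
\frac{\kappa nz^4+L}{2M}=\Omega\big(\sqrt{L/n}\big)=\Omega\big(n^{-1/3}\log^5n\big).
\]
For large $n$, the expected change of $L$ in such a round is thus at most $-n^{-1/3}$.

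\medskip\noindent\emph{Step 3: $L$ stays small.}
We have $L_\tau=0$. Suppose that all states after $\tau$ are good and that $L$ exceeds $2K+B$ at the end of some round. Then there is a run of $l\ge1$ consecutive rounds, each starting with $L\ge K$, over which $L$ increases by at least $K$. By Step~2, the martingale part of $L$, indexed by rounds, increases by at least $K+ln^{-1/3}$ over this run.

This martingale has increments bounded by $2B$. For a given starting round and a given $l$, Azuma's inequality bounds the probability of such an increase by
\[
\exp\Big(-\frac{(K+ln^{-1/3})^2}{8lB^2}\Big)\le\exp\Big(-\frac{Kn^{-1/3}}{2B^2}\Big)=\exp(-\Omega(\log^8n)).
\]
There are $O(n^2)$ possible runs. So whp $L\le2K+2B\le3K$ at all times after $\tau$.

\medskip\noindent\emph{Step 4: the loss.}
In a discarding step, the partner is forced with conditional probability $L/(M-1)$. Every pairing reduces $M$ by $2$. So the expected number of discarding steps that start with $L\le3K$ and have a forced partner is at most
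\[
3K\sum_{j=1}^m\frac1{2j-1}=O(n^{1/3}\log^{11}n).
\]
Markov's inequality and Step~3 complete the proof.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $k=2$ and assume that the initial data are regular. The accepted edges form vertex-disjoint paths and cycles. In an accepting step, the vertex of the initiator has positive capacity, so it is an end of an accepted path, possibly of length zero. The step creates a cycle only if the partner lies at the other end of that path (the same vertex, if the length is zero). This has conditional probability at most $\Delta/(M-1)$. So the final number $C$ of cycles has expectation $O(\log^2n)$.

Deleting one edge from each cycle shows that $\ell(G^*)\ge A_{\rm end}-C$. By Lemma~\ref{lem:sandwich}, $\nu_2(G^*)-\ell(G^*)\le\Lambda/2+C$. Proposition~\ref{prop:loss} and \eqref{eq:couple} now give
\[
0\le\nu_2(G)-\ell(G)=\op(n^{1/3}\log^{12}n).
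\]
Whp $G$ has an isolated vertex, and then $\mu(G)=n-\ell(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
By \eqref{eq:couple}, Lemma~\ref{lem:sandwich} and Proposition~\ref{prop:loss}, $2\nu_k(G)=Y_\tau+\op(\sqrt n)$. Proposition~\ref{prop:clt} gives the convergence in distribution and the positivity of both variances.

For the moments, write $F=\nu_k(G)$. Adding or deleting an edge changes $F$ by at most $1$. Given $m$, exposing the $m$ edges one at a time therefore gives a martingale with bounded differences. By Azuma's inequality, the conditional fourth central moment of $F$ is $O(m^2)$. Moreover, $\E(F\mid m)$ is a $1$-Lipschitz function of $m$. So $\E(F-\E F)^4=O(n^2)$ in both models.

Together with the convergence in distribution, this shows that $(\E F-\frac12w(a,b)n)/\sqrt n$ is bounded. Hence $(F-\frac12w(a,b)n)/\sqrt n$ has bounded fourth moment, and its first two moments converge.
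\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=2$. By Theorems~\ref{thm:gap} and~\ref{thm:k}, the stated limit laws hold with $f(c)=1-\frac12w(a,b)$ and $\sigma^2(c)=\sigma_2^2$. The moment argument above applies equally to $F=\ell(G)$, and $|\mu(G)-(n-\ell(G))|\le1$ always. This gives the statements about the mean and variance. Lemma~\ref{lem:fix}(ii) gives the statement about analyticity.

It remains to check the two formulas. For $k=2$ we have $q(s)=(1+s)e^{-s}$ and $h(s)=2-(2+s)e^{-s}$, which gives the formula for $f$. Also $4-Z=(2-N_a)_++(2-N_b)_+$, and
\begin{gather*}
\E(2-N_s)_+=(2+s)e^{-s},\qquad\E(2-N_s)_+^2=(4+s)e^{-s},\\
\E\big[(2-N_a)_+(2-N_b)_+\big]=(4+2b-a)e^{-b}.
\end{gather*}
Substituting these into $4\sigma_2^2=\Var Z-a(a+b)/c$ gives the formula for $\sigma^2(c)$.
\end{proof}

\end{document}
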